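\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\def\C{\mathcal C}
\def\S{\mathcal S}
\def\P{\mathcal P}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\X{\mathcal X}
\def\Span{{\sf Span}}
\def\Sect{{\sf Sect}}
\def\Par{{\sf Par}}
\def\RaPar{{\sf RaPar}}
\def\Total{{\sf Total}}
\def\ReIso{{\sf ReIso}}
\def\RaSur{{\sf RaSur}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}
\title{Restriction and Range Categories\\ Presented by Relations on Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a pullback-stable class $\S$ of not necessarily monic morphisms in a category $\C$, Hosseini, Shir Ali Nasab and Tholen constructed quotients $\Sect(\C,\S)$, $\Par(\C,\S)$ and $\RaPar(\C,\S)$ of the category of $\S$-spans. Their main theorem presents the last two as the free split restriction category and the free split range category on the given data. We define all three quotients by relations of a single form, and obtain their restriction structures and universal properties from one short argument.

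For $\RaPar$ this proves the theorem exactly as stated. For $\Par$ the stated adjunction needs a correction, as an example in finite sets shows. The left adjoint exists without any additional hypothesis, but it is $\Sect$. It equals $\Par$ whenever $\S$ is weakly left cancellable. In particular, $\Sect(\C,\S)$ is always a split restriction category, which solves a problem posed by those authors.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The {\em split restriction categories} of Cockett and Lack \cite{CL} are precisely the categories of partial maps with domains in a stable class of monomorphisms. The {\em split range categories} of Cockett, Guo and Hofstra \cite{CGH} arise in the same way when that class is part of a suitable factorization system. In both cases one recovers the original data by applying the 2-functor $\Total$, which selects the everywhere defined maps.

Hosseini, Shir Ali Nasab and Tholen \cite{HST} ask what remains of this when the stable class $\S$ is {\em not required to consist of monomorphisms}. They construct quotient functors
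$$\Span(\C,\S)\to\Sect(\C,\S)\to\Par(\C,\S)\to\RaPar(\C,\S),$$
the last one in the presence of a relatively stable factorization system $(\P,\S)$. Their main theorem \cite[Theorems 4, 6, 7, 8 and Corollaries 6, 8]{HST} says that $\Par$ and $\RaPar$ produce split restriction and split range categories, that each is left 2-adjoint to the respective 2-functor $\Total$, and that the fixed objects of these adjunctions give the equivalences of \cite{CL,CGH}.

One of these assertions cannot be proved as it stands: {\em the adjunction $\Par\dashv\Total$ of \cite[Theorem 6]{HST} is false for general $\S$} (Example \ref{counter}). We prove it, for the same 2-categories and the same right adjoint, with the left adjoint corrected. The other assertions we prove unchanged.

\begin{main}
Let $\S$ be a stable system in $\C$.
\begin{enumerate}
\item[{\em (1)}] $\Sect(\C,\S)$ and $\Par(\C,\S)$ are split restriction categories.
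\item[{\em (2)}] There is a 2-adjunction $\Sect\dashv\Total:\mathfrak{SplitRestCat}\to\mathfrak{StableCat}$. If $\S$ is weakly left cancellable, then $\Sect(\C,\S)=\Par(\C,\S)$.
\item[{\em (3)}] For a relatively stable factorization system $(\P,\S)$, the category $\RaPar(\C,\S)$ is a split range category. There is a 2-adjunction $\RaPar\dashv\Total:\mathfrak{SplitRangeCat}\to\mathfrak{StableFact}$.
\item[{\em (4)}] Both counits are invertible. Either unit is invertible at a given object if, and only if, its class $\S$ consists of monomorphisms.
\end{enumerate}
\end{main}

The statement on $\Sect$ in (1) answers \cite[Open Problem 1]{HST}.

Two observations shorten the proof. First, all three quotients come from identifying spans $(tx,gx)$ and $(t,g)$, {\em with no condition on $g$}. Taking $g=t$ shows that restriction is well defined (Sections 2 and 3). This makes the calculus of cospan relations of \cite[Section 4]{HST} unnecessary. Second, in a split restriction category a single equation decides whether a square is one of the relevant pullbacks. That equation shows at once that the unit is a 1-cell, that 1-cells extend to spans, and that 2-cells do too (Section 4). We thus get an isomorphism of hom-categories directly, and need not check functoriality of the left adjoints, naturality of units and counits, or triangular identities. Sections 5 and 6 add ranges, and Section 7 contains the counterexample.

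The three categories are due to \cite{HST}. Our checks of the restriction and range axioms are condensed forms of the calculations there, and the closure argument of Section 6 adapts \cite[Lemma 4]{HST}. Extending functors to spans by a Beck--Chevalley condition is standard; see \cite[Appendix]{Her} and \cite[Proposition 1]{HST}. Lemma \ref{pb} restates the description of pullbacks in \cite[Proposition 3.3]{CL}. Projections of kernel pairs play a related role for allegories in \cite{HSTY}. No result of \cite{HST} is assumed. From \cite{CL,CGH} we use only elementary identities and the facts needed to define $\Total$, all stated below. Our numbering of \cite{HST}, and our correction, refer to its arXiv text; we have not compared it with the journal version.

\section{Quotients of the span category}

Throughout, $\S$ is a {\em stable system} in $\C$: it contains the isomorphisms and is closed under composition, and its members have pullbacks along all morphisms, which again lie in $\S$. It is {\em weakly left cancellable} if $s,st\in\S$ implies $t\in\S$. As in \cite{HST}, hom-sets are allowed to be large.

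The morphisms $A\to B$ of $\Span(\C,\S)$ are the isomorphism classes of spans $(s,f)=(A\xleftarrow{s}D\xrightarrow{f}B)$ with $s\in\S$, composed by pullback. We write $f$ for $(1,f)$ and $s^\dagger$ for $(s,1)$. Then $(s,f)=fs^\dagger$ and $(st)^\dagger=t^\dagger s^\dagger$, and
\begin{equation}\label{BC}
t^\dagger f=f'\,t'^\dagger\quad\text{for every pullback square } ft'=tf'\text{ with }t\in\S.
\end{equation}

An {\em $\S$-pair} $(t,x)$ consists of composable morphisms with $t\in\S$ and $tx\in\S$. Pulling back $t$ and $tx$ along a morphism $h$ gives an $\S$-pair $(t',x')$, and both squares below are pullbacks:
$$\xymatrix{\cdot\ar[r]^{x'}\ar[d] & \cdot\ar[r]^{t'}\ar[d]^{h'} & \cdot\ar[d]^{h}\\ \cdot\ar[r]_{x} & \cdot\ar[r]_{t} & \cdot}$$
For example, every $s\in\S$ gives the $\S$-pair $(k_1,\delta_s)$, where $(k_1,k_2)$ is the kernel pair of $s$ and $\delta_s$ is its diagonal.

\begin{definition}
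A class $\M$ of $\S$-pairs is {\em admissible} if it is stable under (a choice of) these pullbacks and contains $(k_1,\delta_s)$ for all $s\in\S$. We let $\sim$ be the least congruence on $\Span(\C,\S)$ with
$$x\,(tx)^\dagger\sim t^\dagger\qquad\text{for all }(t,x)\in\M.$$
The quotient category is $\Span_\M$, and its morphisms are written $[s,f]$ or $fs^\dagger$.
\end{definition}

\begin{lemma}\label{key}
Let $\M$ be admissible.
\begin{enumerate}
\item[{\em (1)}] $s^\dagger s\sim1$ for all $s\in\S$.
\item[{\em (2)}] As an equivalence relation, $\sim$ is generated by
\begin{equation}\label{move}
(utry,\,gy)\sim(utr,\,g),
\end{equation}
where $(t,x)\in\M$ and $u,r\in\S$, the morphism $y$ is a pullback of $x$ along $r$, and $g$ is any morphism with the same domain as $r$.
\item[{\em (3)}] $(s,f)\sim(\tilde s,\tilde f)$ implies $(s,s)\sim(\tilde s,\tilde s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
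(1) Since $k_1\delta_s=1$, we have $k_1^\dagger\sim\delta_s$. Hence $s^\dagger s=k_2k_1^\dagger\sim k_2\delta_s=1$.

(2) As an equivalence relation, $\sim$ is generated by $\alpha\,x(tx)^\dagger\beta\sim\alpha\,t^\dagger\beta$, with $(t,x)\in\M$ and spans $\alpha,\beta$. Write $\beta=hu^\dagger$. The diagram above gives
$$x(tx)^\dagger h=h'x'(t'x')^\dagger\quad\text{and}\quad t^\dagger h=h't'^\dagger,$$
with $(t',x')\in\M$. Absorbing $h'$ into $\alpha$, we may therefore assume $\beta=u^\dagger$. For $\alpha=gr^\dagger$, the two composites are then the spans in \eqref{move}.

(3) Replacing $g$ by $utr$ in \eqref{move} gives $(utry,utry)\sim(utr,utr)$.
\end{proof}

Two kinds of admissible classes will occur. The first is
$$\M_0=\{(p,\sigma)\mid p\in\S,\ p\sigma=1\}.$$
The second is the class $\M(\K)$ of all $\S$-pairs $(t,x)$ with $x\in\K$, where $\K$ is a class of morphisms that contains every $\delta_s$ and is stable under existing pullbacks.

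Following \cite{HST}, consider morphisms $f$ and $s\in\S$ with a common codomain, and $v\in\S$ starting there. The {\em conjugate} $v^\star$ is the canonical morphism from the pullback of $(f,s)$ to the pullback of $(vf,vs)$. The class $\S^\star$ consists of all existing pullbacks of conjugates. Taking $f=s=1$ shows that $\delta_v\in\S^\star$.

\begin{definition}
$\Sect(\C,\S):=\Span_{\M_0}$ and $\Par(\C,\S):=\Span_{\M(\S^\star)}$.
\end{definition}

\begin{remark}\label{agree}
These are the categories so named in \cite{HST}. For $\M(\K)$, the generators \eqref{move} are exactly
$$(wy,gy)\sim(w,g)\qquad(w,wy\in\S,\ y\in\K),$$
so $\sim$ is the zig-zag relation used there to define $\Par$ and $\RaPar$. The congruence defining $\Sect$ in \cite{HST} is generated by identifying the pullback spans $s^\dagger f$ and $(vs)^\dagger vf=s^\dagger v^\dagger vf$. Equivalently, it is generated by $v^\dagger v\sim1$ for $v\in\S$. These relations give $p^\dagger\sim p^\dagger p\sigma\sim\sigma$ for $(p,\sigma)\in\M_0$, and Lemma \ref{key}(1) provides the converse. It also follows that every $\Span_\M$ is a quotient of $\Sect(\C,\S)$.
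\end{remark}

\section{The split restriction categories $\Sect(\C,\S)$ and $\Par(\C,\S)$}

A {\em restriction category} \cite{CL} assigns to every $f:A\to B$ a morphism $\bar f:A\to A$ such that, whenever the composites are defined,
$$\text{(R1) } f\bar f=f,\quad\text{(R2) }\bar f\bar g=\bar g\bar f,\quad\text{(R3) }\overline{g\bar f}=\bar g\bar f,\quad\text{(R4) }\bar gf=f\,\overline{gf}.$$
It is {\em split} if every idempotent $\bar f$ splits. Part (1) of the Main Theorem is a special case of:

\begin{theorem}\label{rest}
For admissible $\M$, the category $\Span_\M$ is a split restriction category, with $\overline{[s,f]}=e_s:=ss^\dagger$.
\end{theorem}

\begin{proof}
The operator is well defined by Lemma \ref{key}(3). The identity $s^\dagger s=1$ gives (R1) and splits $e_s$. For a pullback square $ft'=tf'$, equation \eqref{BC} gives $e_tf=fe_{t'}$. Hence
$$e_t\,fs^\dagger=fe_{t'}s^\dagger=fs^\dagger\,se_{t'}s^\dagger=fs^\dagger\,e_{st'}.$$
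This is (R4), since $st'$ is the left leg of $[t,g][s,f]$. For $f=s$ it reads
\begin{equation}\label{meet}
e_te_s=e_se_{st'}=ss^\dagger\,se_{t'}s^\dagger=e_{st'}.
\end{equation}
The diagonal $st'$ of the pullback of $s$ and $t$ is symmetric in $s$ and $t$, which gives (R2). It is also the left leg of $[t,g]\,e_s$, which gives (R3).
\end{proof}

\section{$\Sect$ as a left adjoint 2-functor}

A morphism $f$ of a restriction category $\X$ is {\em total} if $\bar f=1$. The total morphisms form the category $\Total(\X)$. The class $\ReIso(\X)$ consists of the total $i$ for which some $i^-$ satisfies $i^-i=1$ and $ii^-=\overline{i^-}$. We use the following elementary facts from \cite{CL}.
\begin{itemize}
\item $\overline{gf}=\overline{\bar gf}$. In particular, $\overline{gf}=\bar f$ when $g$ is total.
\item Monomorphisms are total. So a split idempotent $\bar f$ has the form $jj^-$ with $j\in\ReIso(\X)$.
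\item $i^-$ is unique, and $(ij)^-=j^-i^-$.
\end{itemize}

The 2-category $\mathfrak{StableCat}$ has as objects the pairs $(\C,\S)$. Its 1-cells are the functors preserving the distinguished morphisms and their pullbacks. Its 2-cells are the natural transformations whose naturality squares at distinguished morphisms are pullbacks. The 2-category $\mathfrak{SplitRestCat}$ consists of split restriction categories, restriction-preserving functors, and natural transformations with total components. For split $\X$, the class $\ReIso(\X)$ is a stable system of monomorphisms in $\Total(\X)$ \cite[Proposition 3.3]{CL}, and this defines the 2-functor $\Total:\mathfrak{SplitRestCat}\to\mathfrak{StableCat}$.

\begin{lemma}\label{pb}
Let $\X$ be a split restriction category. A commutative square $fj=ik$ in $\Total(\X)$ with $i,j\in\ReIso(\X)$ is a pullback there if, and only if, $i^-f=kj^-$.
\end{lemma}

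\begin{proof}
Assume the equation, and let $fa=ib$ with $a,b$ total. Put $c=j^-a$. Then $kc=i^-fa=b$, so $\bar c=\overline{kc}=1$. By (R4), $jc=\overline{j^-}a=a\bar c=a$. Since $j$ is monic, $c$ is the only such factorization.

Conversely, split $\overline{i^-f}=j_0j_0^-$ and put $k_0=i^-fj_0$. Then
$$\overline{k_0}=\overline{j_0j_0^-j_0}=1,\qquad ik_0=\overline{i^-}fj_0=f\,\overline{i^-f}\,j_0=fj_0,\qquad k_0j_0^-=i^-f.$$
So $(j_0,k_0)$ is a pullback, by the first part. Any other pullback is $(j_0c,k_0c)$ with $c$ invertible, and it satisfies the same equation.
\end{proof}

\begin{theorem}\label{univ}
For admissible $\M$, the assignment $f\mapsto[1,f]$ is a 1-cell $\eta:(\C,\S)\to\Total(\Span_\M)$. For every split restriction category $\X$, the functor
$$\mathfrak{SplitRestCat}(\Span_\M,\X)\to\mathfrak{StableCat}((\C,\S),\Total(\X)),\quad H\mapsto H\eta,$$
is an isomorphism onto the full subcategory of those $F$ for which $Fx$ is invertible whenever $(t,x)\in\M$.
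\end{theorem}

\begin{proof}
The values of $\eta$ are total, and $s\in\S$ has $s^-=s^\dagger$ in $\Span_\M$. By \eqref{BC} and Lemma \ref{pb}, $\eta$ preserves the required pullbacks.

Given a 1-cell $F$, a restriction-preserving $H$ with $H\eta=F$ must satisfy
$$H(fs^\dagger)=Ff\,(Fs)^-.$$
This formula defines a functor on $\Span(\C,\S)$, because Lemma \ref{pb} gives $(Ft)^-Ff=Ff'(Ft')^-$ for every pullback as in \eqref{BC}. It respects restrictions, since $\overline{Ff(Fs)^-}=\overline{(Fs)^-}=Fs(Fs)^-$. It descends to $\Span_\M$ exactly when
$$Fx\,(F(tx))^-=(Ft)^-\qquad\text{for all }(t,x)\in\M.$$
This equation holds if $Fx$ is invertible. Conversely, it makes $(F(tx))^-Ft$ a two-sided inverse of $Fx$.

Finally, let $H,K$ extend $F,G$, and let $\alpha_A:FA\to GA$ be a family of total morphisms. It is natural from $H$ to $K$ exactly when it is natural at every $f$ and every $s^\dagger$. The first condition is naturality from $F$ to $G$. The second, for $s:A\to B$, reads $(Gs)^-\alpha_B=\alpha_A(Fs)^-$. By Lemma \ref{pb}, this says that the naturality square at $s$ is a pullback.
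\end{proof}

A 2-functor has a left 2-adjoint as soon as every object of its codomain admits a 1-cell $\eta$ inducing isomorphisms of hom-categories; these 1-cells then form the unit \cite[Section 1.11]{Kelly}.

\begin{theorem}\label{adj1}
There is a 2-adjunction
$$\Sect\dashv\Total:\mathfrak{SplitRestCat}\longrightarrow\mathfrak{StableCat}.$$
\end{theorem}

\begin{proof}
Let $F:(\C,\S)\to\Total(\X)$ be a 1-cell and $(p,\sigma)\in\M_0$. Then $Fp$ is monic and has the section $F\sigma$, so $F\sigma$ is invertible. Thus every $F$ meets the condition of Theorem \ref{univ}.
\end{proof}

By the extension formula, the left adjoint sends $F$ to $[s,f]\mapsto[Fs,Ff]$ and a 2-cell $\alpha$ to $[1,\alpha]$, and the counit is $[s,f]\mapsto fs^-$. These are the formulas proposed for $\Par$ in \cite{HST}.

\begin{lemma}\label{cancel}
Let $\S$ be weakly left cancellable. Then $\S^\star\subseteq\S$. For every 1-cell $F:(\C,\S)\to\Total(\X)$, the class
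$$\K_F=\{x\in\S\mid Fx\text{ is invertible}\}$$
is pullback-stable and contains $\S^\star$.
\end{lemma}

\begin{proof}
A conjugate $v^\star$ commutes with the pullbacks of $s$ and of $vs$, which lie in $\S$. So $v^\star\in\S$, and hence $\S^\star\subseteq\S$. The functor $F$ preserves pullbacks of $\S$-morphisms, so $\K_F$ is pullback-stable. In particular, $F$ preserves the two pullbacks that define $v^\star$. As $Fv$ is monic, $F(v^\star)$ is invertible.
\end{proof}

\begin{corollary}\label{same}
If $\S$ is weakly left cancellable, then $\Par(\C,\S)=\Sect(\C,\S)$.
\end{corollary}

\begin{proof}
By Lemma \ref{cancel} and Theorem \ref{univ}, the unit of $\Sect(\C,\S)$ extends to a functor $\Par(\C,\S)\to\Sect(\C,\S)$, $[s,f]\mapsto[s,f]$. It is inverse to the quotient functor of Remark \ref{agree}.
\end{proof}

This proves part (2) of the Main Theorem. A stable system of monomorphisms is weakly left cancellable, because $t$ is a pullback of $st$ along a monic $s$. So $\Total$ takes values in the full sub-2-category of weakly left cancellable systems, and there $\Par\dashv\Total$ holds as claimed in \cite{HST}.

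\section{The split range category $\RaPar(\C,\S)$}

A {\em range category} \cite{CGH} is a restriction category that assigns to every $f:A\to B$ a morphism $\widehat f:B\to B$ with
\begin{align*}
&\text{(RR1) }\ \overline{\widehat f}=\widehat f, &&\text{(RR2) }\ \widehat ff=f,\\
&\text{(RR3) }\ \widehat{\bar gf}=\bar g\widehat f, &&\text{(RR4) }\ \widehat{g\widehat f}=\widehat{gf}.
\end{align*}

Now let the stable system $\S$ belong to an orthogonal factorization system $(\P,\S)$ that is {\em relatively stable}, meaning that $\P$ is stable under pullback along $\S$-morphisms. Like every right factorization class, $\S$ is weakly left cancellable, so $\S^\star\subseteq\S$.

\begin{definition}[\cite{HST}]
Let $\S^\circ$ be the least pullback-stable class $\K$ with $\S^\star\subseteq\K\subseteq\S$ such that
\begin{equation}\label{closed}
dq=py\ \text{ with }\ p,q\in\P,\ d\in\S,\ y\in\K\quad\Longrightarrow\quad d\in\K.
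\end{equation}
Put $\RaPar(\C,\S):=\Span_{\M(\S^\circ)}$.
\end{definition}

\begin{theorem}\label{range}
$\RaPar(\C,\S)$ is a split range category, with $\widehat{[s,f]}=e_m$ for a factorization $f=mp$ with $p\in\P$ and $m\in\S$.
\end{theorem}

\begin{proof}
It is a split restriction category by Theorem \ref{rest}. To see that the range is well defined, it suffices by Remark \ref{agree} to compare $(wy,gy)$ and $(w,g)$ for $y\in\S^\circ$. Take $(\P,\S)$-factorizations $g=mp$ and $py=dq$. Then $gy=(md)q$, and $d\in\S^\circ$ by \eqref{closed}. So $d(md)^\dagger=m^\dagger$, and $e_{md}=e_m$.

(RR1) is clear, and (RR2) follows from $e_mm=m$. For composable $[s,f]$ and $[t,g]$ with $f=mp$, form the pullbacks $mt'=tm'$ and $pt''=t'p'$. Then $m'\in\S$ and $p'\in\P$, and
$$t^\dagger fs^\dagger=m'p'(st'')^\dagger,\qquad t^\dagger e_m=m'(mt')^\dagger.$$
Composing the first equation with $t$ shows that $e_tfs^\dagger$ has range $e_{tm'}$. This equals $e_te_m$ by \eqref{meet}, which gives (RR3). Composing both equations with $g$ gives (RR4), since $gm'p'$ and $gm'$ have the same $\S$-part.
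\end{proof}

\section{$\RaPar$ as a left adjoint 2-functor}

The objects of $\mathfrak{StableFact}$ are the triples $(\C,\P,\S)$ of Section 5. Its 1-cells are those of $\mathfrak{StableCat}$ that also preserve the left factorization classes. The 2-category $\mathfrak{SplitRangeCat}$ has the split range categories as objects, and the functors preserving restrictions and ranges as 1-cells. In both cases the 2-cells are as before.

For a split range category $\X$, let $\RaSur(\X)$ be the class of total $f$ with $\widehat f=1$. Then $(\RaSur(\X),\ReIso(\X))$ is a relatively stable factorization system of $\Total(\X)$ \cite[Theorem 4.7]{CGH}. This defines the 2-functor $\Total$ in the present setting.

\begin{theorem}\label{adj2}
There is a 2-adjunction
$$\RaPar\dashv\Total:\mathfrak{SplitRangeCat}\longrightarrow\mathfrak{StableFact}.$$
\end{theorem}

\begin{proof}
The 1-cell $\eta$ of Theorem \ref{univ} sends $\P$-morphisms to morphisms with range $1$, so it lies in $\mathfrak{StableFact}$. By that theorem, we need only show that every $F:(\C,\P,\S)\to\Total(\X)$ in $\mathfrak{StableFact}$ inverts $\S^\circ$, and that its extension $H$ preserves ranges.

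If $dq=py$ as in \eqref{closed} with $y\in\K_F$, then $Fd\,Fq\in\RaSur(\X)$. Uniqueness of factorizations makes $Fd$ invertible. So $\K_F$ satisfies \eqref{closed}, and Lemma \ref{cancel} gives $\S^\circ\subseteq\K_F$.

By (RR4), a right-hand factor with range $1$ does not affect the range of a composite. For $i\in\ReIso(\X)$, (RR2) gives $\widehat{i^-}=\widehat{i^-}i^-i=1$, and likewise $\widehat 1=1$. Hence $\widehat i=\widehat{ii^-}=ii^-$, by (RR3) with $f=1$. For $f=mp$, the range of $H[s,f]=Fm\,Fp\,(Fs)^-$ is therefore $\widehat{Fm}=Fm(Fm)^-=He_m$.
\end{proof}

This proves part (3) of the Main Theorem. It remains to prove part (4).

\begin{corollary}\label{fixed}
The counits in Theorems \ref{adj1} and \ref{adj2} are invertible. The units are invertible precisely when $\S$ consists of monomorphisms, and then the left adjoints have the value $\Span(\C,\S)$. So the adjunctions restrict on their fixed objects to the 2-equivalences of \cite{CL} and \cite{CGH}.
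\end{corollary}

\begin{proof}
We follow \cite[Theorem 3.4]{CL}. The counit $[s,f]\mapsto fs^-$ is the identity on objects. It is full, since $g=(gj)j^-$ with $gj$ total when $\bar g=jj^-$. If $fs^-=gt^-$, taking restrictions gives $ss^-=tt^-$. Then $t^-s$ is an isomorphism of spans $(s,f)\to(t,g)$, so the counit is faithful.

If $\eta$ is invertible, every $s\in\S$ is monic, because $\eta s$ is. Conversely, let $\S$ consist of monomorphisms. Then sections of $\S$-morphisms and conjugates are invertible. The isomorphisms satisfy \eqref{closed}, so $\S^\circ$, when defined, also consists of isomorphisms. Thus all our congruences are trivial. A span $(s,f)$ is then total exactly when $s$ is invertible, so $\eta$ is an isomorphism of categories. Any $i\in\ReIso(\Span(\C,\S))$ splits some $e_s$, and so differs from $\eta s$ by an isomorphism. Hence $\eta$ identifies $\S$ with $\ReIso$ and, by orthogonality, $\P$ with $\RaSur$.
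\end{proof}

\section{Epilogue: $\Par$ is not left adjoint in general}

Theorem \ref{univ} gives the exact universal property of $\Par(\C,\S)$ for every $\S$: it classifies the 1-cells that invert $x$ whenever $(t,x)\in\M(\S^\star)$. Without weak left cancellation, a 1-cell need not do so.

\begin{example}\label{counter}
Let $\C$ be the category of finite sets. Let $\S$ consist of the maps whose fibres all have the same cardinality, possibly $0$. This is a stable system.

Since $2\to1$ lies in $\S$, the diagonal $\delta:2\to2\times2$ is a conjugate. Its pullback along a constant map $D\to2\times2$ with value off the diagonal is $\emptyset\to D$. So all maps $\emptyset\to D$ lie in $\S^\star$, and every span $A\to B$ is identified with $(A\leftarrow\emptyset\to B)$. Thus {\em every hom-set of $\Par(\C,\S)$ is a singleton}.

Now let $\mathbf 2$ be the ordered set $\{0<1\}$, with all its morphisms as a stable system of monomorphisms. Let $F:\C\to\mathbf 2$ send $\emptyset$ to $0$ and all other sets to $1$. Consider $s:E\to B$ in $\S$ and $f:D\to B$. If $E\neq\emptyset$, then $s$ is surjective. So $D\times_BE$ is non-empty exactly when $D$ and $E$ both are. Hence $F$ is a 1-cell of $\mathfrak{StableCat}$.

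By Corollary \ref{fixed}, $\mathbf 2\cong\Total(\X)$ for $\X=\Span(\mathbf 2,{\rm Mor}\,\mathbf 2)$. The objects $F\emptyset$ and $F1$ are not isomorphic in $\X$. Since $F$ extends to $\Sect(\C,\S)$, the objects $\emptyset$ and $1$ are not isomorphic there either. Therefore $\Par(\C,\S)\not\cong\Sect(\C,\S)$. By Theorem \ref{adj1} and the uniqueness of adjoints, $\Par$ is not left adjoint to $\Total$, for any choice of unit.
\end{example}

\begin{remark}
The step that fails in \cite[Section 7]{HST} is the claim that $[s,f]\mapsto[Fs,Ff]$ is well defined on $\Par(\C,\S)$. A 1-cell must preserve pullbacks of $\S$-morphisms, but $\S^\star$ is formed from pullbacks of conjugates, which may lie outside $\S$. In the example, $F$ inverts $\delta$ but not its pullback $\emptyset\to1$.
\end{remark}

\end{document}
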